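\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Caffarelli's contraction theorem via conservation of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note contains a short proof of Caffarelli's theorem: the Brenier map from a log-convex
perturbation of the standard Gaussian measure to a log-concave one is $1$-Lipschitz. We take the
maximum of finitely many penalized averages of translates of the Brenier potential. If this maximum
exceeded the potential anywhere, the image of its gradient would carry more mass than the target
has. The argument uses no regularity theory, no auxiliary transport problem and no approximation of
the measures, and it needs no assumption on moments or supports.
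\end{abstract}

\maketitle

\section{Introduction}

This note derives Caffarelli's contraction theorem \cite{Caf00,Caf02} directly from the change of
variables formula for gradients of convex functions. Writing $\gamma_d$ for the standard Gaussian
measure on $\R^d$, we prove it in the following form.

\begin{thm}[Caffarelli]\label{thm:main}
Let $V,W:\R^d\to\R\cup\{+\infty\}$ be convex functions such that $\mu=e^{V}\gamma_d$ and
$\nu=e^{-W}\gamma_d$ are probability measures. Then $\nu=\nabla\phi_\#\mu$ for some convex function
$\phi:\R^d\to\R$ of class $C^1$ whose gradient is $1$-Lipschitz.
\end{thm}

This is Theorem 1 of Fathi, Gozlan and Prod'homme \cite{FGP20}, without the hypotheses made there
that $\mu$ has a finite second moment and $\nu$ has compact support. Much of its interest comes from
the fact that a contraction carries Gaussian functional inequalities over to $\nu$ with no loss in
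the constants; see for example \cite{Cor02,Mil18}.

Several proofs are known. Caffarelli applies the maximum principle to a second difference of $\phi$.
This calls for his regularity theory, a study of $\phi$ at infinity, and an iteration to remove a
factor $2$. Kolesnikov avoids regularity theory by integrating the Monge--Amp\`ere equation by
parts, which gives $L^p$ bounds on second derivatives, and then lets $p\to\infty$. Both arguments
are described in \cite{Kol11}. The proof in \cite{FGP20} uses entropic regularization to check a
criterion of Gozlan and Juillet \cite{GJ20} involving the convex order. Chewi and Pooladian
\cite{CP23} shortened the entropic route: for $C^2$ data they bound the Hessians of the entropic
potentials through the Brascamp--Lieb and Cram\'er--Rao inequalities, and conclude with the
convergence theorem of \cite{NW22}. Gozlan and Sylvestre \cite{GS25} use the Pr\'ekopa--Leindler
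inequality instead.

The closest proof to ours is the recent one presented by Gozlan \cite{Goz26}. It too combines the
almost everywhere Monge--Amp\`ere equation, the concavity of $\log\det$ and a comparison of total
masses. It applies them to a Wasserstein projection in the convex order, and so relies on duality
and dual attainment for barycentric transport, on Strassen's theorem and on a comparison of Hessians
along a martingale. A further approximation handles infinite values of $W$. None of these steps is
needed below.

We work with the Brenier potential $\phi$ itself. For $v\in\R^d$ and an integer $N\geq1$, consider
the convex function
\begin{equation}\label{eq:u}
u=\max_{0\leq n\leq N}u_n,\qquad
u_n(x)=\frac{\phi(x+nv)+\phi(x-nv)}{2}-\frac{n(n+1)}{2}\,|v|^2 .
\end{equation}
If $f$ and $g$ are the Lebesgue densities of $\mu$ and $\nu$, a pointwise computation gives
$g(\nabla u)\det D^2u\geq f$ almost everywhere, with strict inequality where $u>\phi$. The integral
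of the left-hand side is at most $1$, and that of the right-hand side is $1$. Hence $u=\phi$, and as
$N\to\infty$ with $Nv$ fixed, the inequality $u_N\leq\phi$ becomes the sharp bound on the second
differences of $\phi$.

Section 2 recalls the classical tools, states this bound and deduces Theorem \ref{thm:main} from it.
The bound is proved in Section 3.

\section{Change of variables and main estimate}

\subsection{Gradients of convex functions}
``Almost everywhere'' refers to Lebesgue measure unless another measure is named, and symmetric
matrices are ordered as quadratic forms. We take three classical theorems for granted.

\smallskip
\noindent\emph{The Brenier--McCann theorem} \cite{Bre91,McC95}. If $\mu,\nu$ are probability
measures on $\R^d$ and $\mu$ is absolutely continuous, there is a convex function
$\phi:\R^d\to\R\cup\{+\infty\}$, finite $\mu$-almost everywhere, with $\nabla\phi_\#\mu=\nu$. The
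map $\nabla\phi$, called the Brenier map, is unique $\mu$-almost everywhere.

\smallskip
\noindent\emph{Alexandrov's theorem} \cite[Theorem 14.25]{Vil09}. A convex function $u:\R^d\to\R$ is
twice differentiable on a Borel set $D_u$ of full measure. This means that at each $x\in D_u$ there
is a symmetric matrix $D^2u(x)\geq0$ such that, as $z\to0$,
\[
u(x+z)=u(x)+\nabla u(x)\cdot z+\tfrac12\, z\cdot D^2u(x)z+o(|z|^2),
\]
and $\nabla u(x+z)=\nabla u(x)+D^2u(x)z+o(|z|)$ for $x+z\in D_u$.

\smallskip
\noindent\emph{The area formula} \cite[3.1.8 and 3.2.5]{Fed69}. Let $D\subset\R^d$ be a Borel set of
full measure, and let $T:D\to\R^d$ be differentiable, relative to $D$, at every point of $D$. For
every Borel set $E\subset D$ and every Borel function $g\geq0$,
\[
\int_E g(T(x))\,|\det DT(x)|\,dx=\int_{\R^d}g(y)\,\#\{x\in E:T(x)=y\}\,dy .
\]

\smallskip
The last two theorems yield the following standard facts, due to McCann \cite[Section 4]{McC97},
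which hold for arbitrary densities.

\begin{lem}\label{lem:mass}
Let $f,g$ be Borel probability densities on $\R^d$ and let $u:\R^d\to\R$ be convex.
\begin{itemize}
\item[(a)] One has $\int g(\nabla u)\det D^2u\,dx\leq1$.
\item[(b)] If $\nabla u$ pushes $f\,dx$ forward to $g\,dx$, then $g(\nabla u)\det D^2u=f$ almost
everywhere.
\end{itemize}
\end{lem}

For completeness, the short derivation is recalled at the end of Section \ref{sec:proofs}.

\subsection{Second differences in the setting of Caffarelli's theorem}
The convexity of $V$ and $W$ enters only through the midpoint inequalities
\begin{equation}\label{eq:mid}
f(x+h)f(x-h)\geq e^{-|h|^2}f(x)^2,\qquad
g(y+k)g(y-k)\leq e^{-|k|^2}g(y)^2 .
\end{equation}

\begin{thm}\label{thm:diff}
Let $f:\R^d\to(0,\infty)$ and $g:\R^d\to[0,\infty)$ be Borel probability densities satisfying
\eqref{eq:mid} for all $x,h,y,k\in\R^d$. If $\phi:\R^d\to\R$ is convex and $\nabla\phi$ pushes
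$f\,dx$ forward to $g\,dx$, then
\begin{equation}\label{eq:diff}
\phi(x+z)+\phi(x-z)-2\phi(x)\leq|z|^2\qquad\text{for all }x,z\in\R^d .
\end{equation}
\end{thm}

Passing from this estimate to the contraction theorem is routine.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The convex set $\{V<+\infty\}$ has full measure, so it is $\R^d$. The boundary of the convex set
$\{W<+\infty\}$ is negligible; setting $W=+\infty$ on it leaves $W$ convex and $\nu$ unchanged, and
makes $W$ Borel. The densities
\[
f(x)=(2\pi)^{-d/2}e^{V(x)-|x|^2/2},\qquad g(y)=(2\pi)^{-d/2}e^{-W(y)-|y|^2/2}
\]
satisfy \eqref{eq:mid}, by convexity and the parallelogram identity. The convex function $\phi$
given by the Brenier--McCann theorem is finite almost everywhere, hence everywhere, and so it
satisfies \eqref{eq:diff}.

The standard mollifications $\phi_\varepsilon$ of $\phi$ inherit convexity and \eqref{eq:diff}. Thus
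$0\leq D^2\phi_\varepsilon\leq I_d$, and the maps $\nabla\phi_\varepsilon$ are $1$-Lipschitz. They
are locally uniformly bounded as $\varepsilon\to0$, because $\phi$ is locally Lipschitz. By the
Arzel\`a--Ascoli theorem they converge locally uniformly along a subsequence. Since
$\phi_\varepsilon\to\phi$, the function $\phi$ is $C^1$ and $\nabla\phi$ is $1$-Lipschitz.
\end{proof}

Here is the motivation for \eqref{eq:u}. Write $\nabla\phi(x\pm h)=y\pm k$. Averaging the
Monge--Amp\`ere equations at $x+h$ and $x-h$ loses a factor $e^{|h|^2/2}$ on the source side and
gains a factor $e^{|k|^2/2}$ on the target side. The average of the two translates of $\phi$ is
therefore a strict subsolution wherever $|k|>|h|$. The penalty in \eqref{eq:u} is chosen so that the
step $h=nv$ can beat the step $(n-1)v$ only at such points.

\section{Proofs}\label{sec:proofs}

The three-point computation \eqref{eq:chain} below is Caffarelli's, who performs it at a maximum
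point of a second difference (see \cite[Section 2]{Kol11}). Maximizing over a penalized translation
appears, for smooth potentials, in the work of Gw\'o\'zd\'z \cite{Gwo26}. Proving a convexity
property by showing that an envelope of the solution satisfies a differential inequality is the
method of Alvarez, Lasry and Lions \cite{ALL97}. The principle that mass balance forces a
subsolution of the transport problem to be a solution was used by Froese Hamfeldt \cite{Ham19} to
study numerical schemes. What we add is the finite maximum \eqref{eq:u}, for which the computation
can be done at almost every point, with no smoothness and no control at infinity.

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Fix $v\in\R^d$ and $N\geq1$, and define $u_n$ and $u$ by \eqref{eq:u}. These functions are finite
and convex, and $u\geq u_0=\phi$. By Alexandrov's theorem and Lemma \ref{lem:mass}(b), almost every
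$x$ has the following property: $u$ is twice differentiable at $x$, and at each of the $2N+1$ points
$x+jv$, $|j|\leq N$, the function $\phi$ is twice differentiable and satisfies
$g(\nabla\phi)\det D^2\phi=f$.

Fix such an $x$. Let $n$ be the \emph{smallest} index with $u(x)=u_n(x)$, and put $h=nv$ and
$y=\nabla u(x)$. The function $u-u_n$ has a minimum at $x$, so $\nabla u_n(x)=y$ and
$D^2u(x)\geq D^2u_n(x)$. In other words, for some $k\in\R^d$,
\[
\nabla\phi(x\pm h)=y\pm k,\qquad D^2u(x)\geq\frac{D^2\phi(x+h)+D^2\phi(x-h)}{2}.
\]
The determinant is nondecreasing and log-concave on positive semidefinite matrices. Together with
\eqref{eq:mid}, this gives
\begin{equation}\label{eq:chain}
\begin{aligned}
g(y)\det D^2u(x)
&\geq e^{|k|^2/2}\sqrt{g(y+k)\det D^2\phi(x+h)\;g(y-k)\det D^2\phi(x-h)}\\
&=e^{|k|^2/2}\sqrt{f(x+h)f(x-h)}\\
&\geq e^{(|k|^2-|h|^2)/2}f(x).
\end{aligned}
\end{equation}

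If $u(x)=\phi(x)$, then $n=0$ and $h=k=0$. If $u(x)>\phi(x)$, then $n\geq1$. The convex function
$\phi$ lies above its tangent planes at $x\pm h$, so
\[
\phi(x+h)-\phi(x+h-v)\leq(y+k)\cdot v,\qquad
\phi(x-h)-\phi(x-h+v)\leq-(y-k)\cdot v .
\]
Averaging these inequalities and using the minimality of $n$, we find
\[
0<u_n(x)-u_{n-1}(x)\leq k\cdot v-n|v|^2\leq(|k|-|h|)\,|v|,
\]
whence $|k|>|h|$.

Since $f>0$, \eqref{eq:chain} now shows that $g(\nabla u)\det D^2u-f$ is nonnegative almost
everywhere, and positive almost everywhere on $\{u>\phi\}$. By Lemma \ref{lem:mass}(a), its integral
is at most $0$. The open set $\{u>\phi\}$ is therefore negligible, hence empty. In particular
$u_N\leq\phi$, which for $v=z/N$ reads
\[
\phi(x+z)+\phi(x-z)-2\phi(x)\leq\Bigl(1+\frac1N\Bigr)|z|^2\qquad\text{for all }x\in\R^d.
\]
Letting $N\to\infty$ proves \eqref{eq:diff}.
\end{proof}

\begin{remark}
Other moduli only change the penalty. Suppose that \eqref{eq:mid} holds with $\sigma(|h|)$ and
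$\rho(|k|)$ in place of $|h|^2$ and $|k|^2$, where $\sigma,\rho$ are increasing homeomorphisms of
$[0,\infty)$. Put $\omega=\rho^{-1}\circ\sigma$ and use the penalty $|v|\sum_{j=1}^n\omega(j|v|)$ in
\eqref{eq:u}. The last exponent in \eqref{eq:chain} becomes $(\rho(|k|)-\sigma(|h|))/2$. It is
positive when $n\geq1$, because minimality now gives $|k|>\omega(|h|)$. The penalties are Riemann
sums, and the conclusion is
\[
\phi(x+z)+\phi(x-z)-2\phi(x)\leq2\int_0^{|z|}\omega(t)\,dt .
\]
Estimates of this type are due to Kolesnikov \cite{Kol10} and to Gozlan and Sylvestre \cite{GS25}.
For $\sigma(t)=\alpha t^2$ and $\rho(t)=\beta t^2$ one gets the usual Lipschitz constant
$\sqrt{\alpha/\beta}$.
\end{remark}

We close with the standard lemma of Section 2.

\begin{proof}[Proof of Lemma \ref{lem:mass}]
Let $Z=\{x\in D_u:\det D^2u(x)=0\}$. The area formula for $T=\nabla u$ and $E=Z$, with weight $1$,
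shows that $\nabla u(Z)$ is negligible. If two distinct points of $D_u$ have the same gradient, then
$u$ is affine on the segment joining them, so both lie in $Z$. Almost every $y$ thus has at most one
preimage in $D_u$, and the area formula becomes
\[
\int_E g(\nabla u)\det D^2u\,dx=\int_{\nabla u(E)}g\,dy\qquad\text{for all Borel }E\subset D_u .
\]
Taking $E=D_u$ gives (a). For (b), let $E\subset D_u$ be compact. Then $\nabla u(E)$ is compact and
its preimage under $\nabla u$ contains $E$, so the right-hand side is at least $\int_Ef\,dx$. By
inner regularity, $g(\nabla u)\det D^2u\geq f$ almost everywhere, and (a) forces equality.
\end{proof}

\end{document}
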